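\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Packing dimension of exceptional sets]{Sharp Estimates for the Packing Dimension of Exceptional Sets of Orthogonal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dimp}{\dim_{\mathbf{p}}}
\newcommand{\dimB}{\overline{\dim}_{\operatorname{B}}}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
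\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notations}

\begin{document}

\begin{abstract}
Let $K \subset \R^{2}$ be an analytic set of Hausdorff dimension $\gamma$, and let $\gamma/2 \leq \sigma < \min\{\gamma,1\}$. We prove that the directions in which the projection of $K$ has packing dimension at most $\sigma$ form a set of packing dimension at most $(2\sigma - \gamma)/(1 + \sigma - \gamma)$. This is sharp at both ends of the range. For $\sigma$ near $\gamma/2$ we show that the best bound is exactly $2\sigma - \gamma$, and we show that this formula is false in general. For $\gamma \leq 1$, we also construct sets whose projections have packing dimension less than $\gamma$ in a set of directions of Hausdorff dimension arbitrarily close to $\gamma$. These results answer questions of Orponen from 2012.
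\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In how many directions can a planar set have an unexpectedly small projection? Write $K_{e} = \{x \cdot e : x \in K\}$ for $K \subset \R^{2}$ and $e \in S^{1}$, and let $\dim$ and $\dimp$ stand for Hausdorff and packing dimension. If $K$ is analytic, then $\dim K_{e} = \min\{\dim K,1\}$ for almost all $e$, by Marstrand's theorem \cite{Mar}. Kaufman \cite{Ka} showed that the directions with $\dim K_{e} \leq \sigma < \min\{\dim K,1\}$ form a set of Hausdorff dimension at most $\sigma$. After work of Bourgain \cite{Bo}, Orponen and Shmerkin \cite{OS1} and others, the optimal estimate was found by Ren and Wang \cite{RW}: if $\dim K = \gamma$, then
\begin{equation}\label{renwang} \dim \{e \in S^{1} : \dim K_{e} \leq \sigma\} \leq 2\sigma - \gamma, \qquad \gamma/2 \leq \sigma < \min\{\gamma,1\}. \end{equation}

Much less is known when the exceptional set is measured by packing dimension. Orponen \cite{Or1} showed that no estimate survives if only the first $\dim$ in \eqref{renwang} is replaced by $\dimp$. The situation changes if both are replaced. For $0 < \gamma < 2$ and $\gamma/2 \leq \sigma < \min\{\gamma,1\}$, let
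\begin{displaymath} T(\gamma,\sigma) := \sup_{K} \, \dimp \{e \in S^{1} : \dimp K_{e} \leq \sigma\}, \end{displaymath}
where $K$ ranges over the analytic planar sets with $\dim K \geq \gamma$. (For $\sigma < \gamma/2$ there are at most two exceptional directions, see \cite{Or1}.) The main estimate of \cite{Or1} states that
\begin{equation}\label{orponen} T(\gamma,\sigma) \leq \min\left\{\frac{\sigma\gamma}{\gamma + \sigma(\gamma - 1)}, \ \frac{(2\sigma - \gamma)(1 - \gamma)}{\gamma/2} + \sigma\right\}, \qquad \gamma \leq 1. \end{equation}
Better bounds are available for self-similar and other homogeneous sets, see \cite{Ra,Or1,Bu,Wu}. For general sets \eqref{orponen} seems to have remained the best result, and it is the one recorded in Falconer's survey \cite[\S 3.2]{Fa}. Its right hand side is never smaller than $\sigma$, and it tends to one as $\sigma \nearrow \gamma$. The estimate \eqref{renwang} does not apply directly, because at the scales where a set of directions is large, nearly all of it may lie in one very short arc. Our first result is the following.

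\begin{thm}\label{upper} For $0 < \gamma < 2$ and $\gamma/2 \leq \sigma < \min\{\gamma,1\}$,
\begin{displaymath} T(\gamma,\sigma) \leq \frac{2\sigma - \gamma}{1 + \sigma - \gamma}. \end{displaymath}
\end{thm}

The right hand side is strictly less than $\sigma$, so it improves \eqref{orponen} for all parameters. It also vanishes at $\sigma = \gamma/2$. Since packing dimension is countably stable, we obtain

\begin{cor}\label{endpoint} If $K \subset \R^{2}$ is analytic and $\dim K \leq 1$, then
\begin{displaymath} \dimp \{e \in S^{1} : \dimp K_{e} < \dim K\} \leq \dim K. \end{displaymath}
\end{cor}

It was asked in \cite[\S 7]{Or1} whether the left hand side is less than one when $\dim K < 1$, and what the exact behaviour of $T(\gamma,\sigma)$ is as $\sigma \searrow \gamma/2$. The corollary settles the first question, and the next theorem settles the second.

\begin{thm}\label{exact} For every $\gamma \in (0,2)$ there is $\sigma_{0} > \gamma/2$ such that
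\begin{displaymath} T(\gamma,\sigma) = 2\sigma - \gamma, \qquad \gamma/2 \leq \sigma \leq \sigma_{0}. \end{displaymath}
\end{thm}

In view of \eqref{renwang}, it is natural to guess that $T(\gamma,\sigma) = 2\sigma - \gamma$ in the whole range. This is false.

\begin{thm}\label{lower} For $0 < \gamma < 2$ and $\gamma/2 < \sigma < \min\{\gamma,1\}$,
\begin{displaymath} T(\gamma,\sigma) \geq \max\left\{2\sigma - \gamma, \ 1 - \frac{\sigma(1 - \sigma)}{(2\sigma - \gamma)^{2}}\right\}. \end{displaymath}
\end{thm}

\begin{remark} The second term is the larger one whenever $\gamma \geq 1$ and $\sigma$ is close to one. For instance, $0.859 < T(1,0.9) < 0.889$, whereas $2\sigma - \gamma = 0.8$. Theorems \ref{upper} and \ref{lower} together show that $T(\gamma,\sigma) \to \min\{\gamma,1\}$ as $\sigma \nearrow \min\{\gamma,1\}$, and that $T(1,\sigma) = \sigma - O((1 - \sigma)^{2})$. They determine $T(\gamma,\sigma)$ everywhere up to the factor $1 + \sigma - \gamma$. We do not know the exact value for $\sigma > \sigma_{0}$, and the number $\sigma_{0}$ given by our proof is very close to $\gamma/2$.
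\end{remark}

The last question in \cite{Or1} is whether $\{e : \dimp K_{e} < \dim K\}$ always has zero \emph{Hausdorff} dimension when $\dim K \leq 1$. For Ahlfors regular sets this was confirmed by Orponen \cite{Or3}, and Wu \cite{Wu} proved that the exceptional set is then countable. For general sets the answer is negative, and Corollary \ref{endpoint} cannot be improved even for Hausdorff dimension.

\begin{thm}\label{hausdorff} Let $0 < t < \gamma \leq 1$. There is a compact set $K \subset \R^{2}$ with $\dim K = \gamma$ and
\begin{displaymath} \dim \{e \in S^{1} : \dimp K_{e} < \gamma\} > t. \end{displaymath}
\end{thm}

The only deep tool in the paper is the discretised theorem of Ren and Wang. We apply it inside rectangles of all sizes and eccentricities, which turns Theorems \ref{upper} and \ref{exact} into statements about a Lipschitz function of two variables. The technique has several precedents. Stretching a tube into a square is the key step in \cite{Or2}. Decomposing a Lipschitz branching function into intervals, and applying a projection theorem on each, goes back to Keleti and Shmerkin \cite{KS}; Lemma \ref{convex} below is a version of an argument in \cite{OS2}. Submodular branching functions of several parameters appear in \cite{CPZ}, and the role of two-ends conditions in sharp Furstenberg estimates is shown in \cite{WW}. The new part is the choice of scales in Lemma \ref{key} and in Section \ref{s:exact}. Our examples are defined by digit restrictions, as in \cite{SS}, and they build on the single-scale construction of Orponen and Ren \cite{OR}.

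\section{Notations, definitions and a reduction to Lipschitz functions}

\begin{notation} We write $N(A,\delta)$ for the least number of $\delta$-balls needed to cover $A$, and $\dimB A$ for the upper box dimension. Recall that $\dimp A$ is the infimum of $\sup_{j} \dimB A_{j}$ over countable covers of $A$. By Baire's theorem, if $A$ is compact and $\dimp A < s$, then $\dimB (A \cap U) < s$ for some open set $U$ meeting $A$. We usually parametrise projections by slopes, $\pi_{\theta}(x) := x_{1} + \theta x_{2}$. Throughout,
\begin{displaymath} \kappa := \gamma - \sigma, \qquad \tau_{0} := 2\sigma - \gamma, \qquad \psi_{\tau}(\lambda) := \min\left\{\lambda,\tfrac{\lambda + \tau}{2},1\right\}. \end{displaymath}
For $\tau \in (0,1]$, the three terms in $\psi_{\tau}$ are the smallest on $[0,\tau]$, $[\tau,2 - \tau]$ and $[2 - \tau,2]$, respectively.
\end{notation}

A function $f$ is \emph{$\lambda$-superlinear on $[a,b]$} if $f(s) - f(a) \geq \lambda(s - a)$ for all $s \in [a,b]$. Let $f$ be continuous, and let $\check{f}$ be its largest convex minorant on $[a,b]$. If $\lambda_{0} < \ldots < \lambda_{N}$, and $s_{j}$ minimises $f(s) - \lambda_{j}s$ on $[a,b]$, then $s_{0} \leq \ldots \leq s_{N}$ and $\check{f}(s_{j}) = f(s_{j})$. Moreover, on $[s_{j},s_{j + 1}]$ the function $f$ is $\lambda_{j}$-superlinear and $\lambda_{j} \leq \check{f}' \leq \lambda_{j + 1}$. We call this the \emph{subdivision by the slopes $\lambda_{j}$}.

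A non-empty family $\calP$ of dyadic $\delta$-cubes is a \emph{$(\delta,\lambda,C)$-set} if each dyadic cube of side $r \geq \delta$ contains at most $Cr^{\lambda}|\calP|$ of them. The following is \cite[Theorem 4.1]{RW}; see also \cite[Theorem 1.1]{OS2}.

\begin{thm}[Ren--Wang]\label{RWthm} Let $\tau \in (0,1]$, $\lambda \in (0,2]$ and $\xi < \psi_{\tau}(\lambda)$. There is $\epsilon > 0$ such that the following holds for small $\delta$. Let $\calP$ be a $(\delta,\lambda,\delta^{-\epsilon})$-set of squares in $[0,1)^{2}$, and let $\calT$ be a family of dyadic $\delta$-tubes. Assume that each square in $\calP$ meets $M$ tubes of $\calT$ whose slopes form a $(\delta,\tau,\delta^{-\epsilon})$-set. Then $|\calT| \geq M\delta^{-\xi}$.
\end{thm}

\begin{cor}\label{RWcor} Let $\tau,\lambda,\xi$ be as above. There is $\epsilon > 0$ such that the following holds for small $\delta$. Let $\mu$ and $\nu$ be measures of mass at most one on $[0,1)^{2}$ and $[0,1)$, with $\nu$ finitely supported, such that
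\begin{displaymath} \mu(B(x,r)) \leq \delta^{-\epsilon}r^{\lambda} \quad \text{and} \quad \nu(B(\theta,r)) \leq \delta^{-\epsilon}r^{\tau}, \qquad r \geq \delta. \end{displaymath}
If $(\mu \times \nu)(G) \geq \delta^{\epsilon}$, then some section $G^{\theta} = \{x : (x,\theta) \in G\}$ satisfies $N(\pi_{\theta}(G^{\theta}),\delta) \geq \delta^{-\xi}$.
\end{cor}

\begin{proof} In each dyadic $\delta$-interval, move all the mass of $\nu$ to a slope maximising $\mu(G^{\theta})$. Pigeonhole a family $\calP$ of $\delta$-squares of comparable measure, and a set $\Theta$ of slopes of comparable measure, which together carry a part of $G$ of measure at least $\delta^{2\epsilon}$. Then $p \cap G^{\theta} \neq \emptyset$ for at least $\delta^{3\epsilon}|\calP||\Theta|$ pairs $(p,\theta)$. The squares occurring in at least $M = \lceil \delta^{4\epsilon}|\Theta| \rceil$ such pairs form a $(\delta,\lambda,\delta^{-O(\epsilon)})$-set, and any $M$ slopes in $\Theta$ form a $(\delta,\tau,\delta^{-O(\epsilon)})$-set. For each pair, take the tube containing a fibre of $\pi_{\theta}$ through $p \cap G^{\theta}$. This uses $O(|\Theta|\max_{\theta} N(\pi_{\theta}(G^{\theta}),\delta))$ tubes in total. Now apply Theorem \ref{RWthm} with a slightly larger $\xi$.
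\end{proof}

In the next definition, one should think that the set of directions has $\delta^{-g(c)}$ pieces of size $\delta^{c}$, and that a typical $\delta^{a} \times \delta^{b}$ rectangle adapted to one of these directions has measure $\delta^{F(a,b)}$.

\begin{definition} Let $\gamma/2 < \sigma < \min\{\gamma,1\}$. A \emph{$(\gamma,\sigma)$-profile} is a pair of functions $F \colon [0,\infty)^{2} \to \R$ and $g \colon [0,\infty) \to \R$ with the following properties. Both vanish at the origin and are non-decreasing and $1$-Lipschitz in each variable, and $g$ is constant on $[1,\infty)$. Moreover, writing
\begin{displaymath} p(a) := F(a,0) \quad \text{and} \quad \phi_{c}(s) := F(c + s,s), \end{displaymath}
we have:
\begin{itemize}
\item[(P1)] $F(a',b') - F(a,b') \leq F(a',b) - F(a,b)$ whenever $a \leq a'$ and $b \leq b'$.
\item[(P2)] $F(a,a) \geq \gamma a$, $F(a,0) \leq \sigma a$ and $F(0,a) \leq \sigma a$ for all $a \geq 0$.
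\item[(P3)] Let $\tau \in (0,1]$ and $\lambda \in [0,2]$. If $g$ is $\tau$-superlinear on $[c,c + \ell]$ and $\phi_{c}$ is $\lambda$-superlinear on $[b,b + \ell]$, then
\begin{displaymath} F(c + b + \ell,b) - F(c + b,b) \geq \psi_{\tau}(\lambda)\ell. \end{displaymath}
\end{itemize}
\end{definition}

\begin{proposition}\label{reduction} Let $\gamma/2 < \sigma < \min\{\gamma,1\}$ and $t \geq 0$. Assume that an analytic set $K$ satisfies $\dim K > \gamma$ and $\dimp \{e : \dimp K_{e} < \sigma\} > t$. Then there is a $(\gamma,\sigma)$-profile with $g(1) \geq t$.
\end{proposition}

\begin{proof} We begin as in \cite[Lemma 4.5]{Or1}. By Frostman's lemma there is a probability measure $\mu$ with compact support in $K$ such that $\mu(B(x,r)) \leq Cr^{\gamma}$. For every exceptional $e$, Baire's theorem gives a rational ball $U$ meeting $\spt \mu$ such that $\dimB (\overline{U} \cap \spt \mu)_{e} < \sigma$. There are only countably many such balls. So, after restricting $\mu$ to one of them, renormalising, and increasing $C$, we find $E \subset S^{1}$ with $\dimB E > t$ and
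\begin{displaymath} N((\spt \mu)_{e},\delta) \leq C\delta^{-\sigma}, \qquad e \in E, \ 0 < \delta < 1. \end{displaymath}
Choose two non-parallel vectors in $E$. For one of them, say $e'$, a subset of $E$ of the same box dimension stays at positive distance from $\pm e'$. After an affine change of coordinates, we may assume that $\spt \mu \subset [0,1)^{2}$, and that the covering estimate holds for $x \mapsto x_{2}$ and for all $\pi_{\theta}$ with $\theta$ in a set $\Theta \subset [-1,1]$ with $\dimB \Theta > t$. For infinitely many $n$, choose a $2^{-n}$-separated set $\Theta_{n} \subset \Theta$ with at least $2^{tn}$ elements. Let $\nu_{n}$ be the uniform probability on $\Theta_{n}$, and put $\PP_{n} := \mu \times \nu_{n}$.

\emph{Pigeonholing.} Let $G_{n}$ be sets with $\PP_{n}(G_{n}) = 2^{-o(n)}$, and let $Z = Z_{n}$ be Borel maps taking $2^{O(n)}$ values. We say that $Z$ has \emph{exponent $h$} if $\PP_{n}(Z = z) = 2^{-hn + o(n)}$ uniformly for $z \in Z(G_{n})$. In this case $Z$ takes $2^{hn + o(n)}$ values on $G_{n}$, and its entropy under $\PP_{n}(\,\cdot \mid G_{n})$ is $hn + o(n)$. Any countable collection of maps can be given exponents by passing to a subsequence and shrinking the sets $G_{n}$, keeping their measure $2^{-o(n)}$. To do this, discard the extremely unlikely values, pigeonhole the remaining probabilities dyadically, and diagonalise. Exponents which already exist are not affected.

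Let $[v]_{a}$ be the dyadic interval of length $2^{-an}$ containing $v$. (We suppress integer parts, which only change scales by bounded factors.) Arrange that for all rational $a,b,c \geq 0$ the maps
\begin{displaymath} (x,\theta) \mapsto [\theta]_{c} \quad \text{and} \quad (x,\theta) \mapsto (\theta,[\pi_{\theta}x]_{a},[x_{2}]_{b}) \end{displaymath}
have exponents, and call these $g(c)$ and $g(1) + F(a,b)$. Then $g(c) = g(1) \geq t$ for $c \geq 1$. Monotonicity, the Lipschitz bounds and (P1) are the usual properties of entropy. The functions extend to real parameters by continuity, and by monotonicity they are still the exponents of the corresponding maps. The first inequality in (P2) follows from the Frostman condition, and the other two from the covering estimates.

\emph{Proof of (P3).} Fix the parameters, with $\lambda,\ell > 0$. Let $\theta^{\ast}$ be the left endpoint of $[\theta]_{c}$, and let
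\begin{displaymath} R_{s}(x,\theta) := \{z : \pi_{\theta^{\ast}}z \in [\pi_{\theta^{\ast}}x]_{c + b + s}, \ z_{2} \in [x_{2}]_{b + s}\}. \end{displaymath}
Each of the pairs $(\theta,R_{s})$ and $(\theta,[\pi_{\theta}x]_{c + b + s},[x_{2}]_{b + s})$ determines the other up to $O(1)$ possibilities. After further pigeonholing they therefore have the same exponent for all rational $s$. By monotonicity in $s$,
\begin{displaymath} \mu(R_{s}(x,\theta)) = 2^{-n\phi_{c}(b + s) + o(n)}, \qquad (x,\theta) \in G_{n}, \ 0 \leq s \leq \ell. \end{displaymath}
The sets $R_{0}(x,\theta) \times [\theta]_{c}$ form a partition, so $G_{n}$ has relative measure $2^{-o(n)}$ in one of them, say $R \times I$. Normalise $\mu$ on $R$ and $\nu_{n}$ on $I$, and restrict them to the points and slopes occurring in $G := G_{n} \cap (R \times I)$. Map $R$ affinely to the unit square, using the coordinates $(\pi_{\theta^{\ast}}z,z_{2})$, and map $I$ to the unit interval. Up to an additive constant, $\pi_{\theta}$ becomes $2^{-(c + b)n}\pi_{\vartheta}$, where $\vartheta = 2^{cn}(\theta - \theta^{\ast})$.

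By the two superlinearity assumptions, Corollary \ref{RWcor} applies with $\delta = 2^{-\ell n}$. It gives $\theta \in I$ for which $[\pi_{\theta}x]_{c + b + \ell}$ takes at least $2^{n\psi_{\tau}(\lambda)\ell - o(n)}$ values on $G^{\theta}$. On the other hand, $G^{\theta}$ meets $O(1)$ level sets of $([\pi_{\theta}x]_{c + b},[x_{2}]_{b})$, each of $\mu$-measure $2^{-nF(c + b,b) + o(n)}$. The level sets of $([\pi_{\theta}x]_{c + b + \ell},[x_{2}]_{b})$ which meet $G^{\theta}$ are contained in these, and each has measure $2^{-nF(c + b + \ell,b) + o(n)}$. Comparing the counts gives (P3).
\end{proof}

\section{Proof of Theorem \ref{upper}}

Fix a $(\gamma,\sigma)$-profile. We first record a consequence of $g$ being constant on $[1,\infty)$. If $c$ minimises $g(s) - \tau_{1}s$ on $[0,1]$ and $0 < \tau \leq \tau_{1}$, then
\begin{equation}\label{extend} g \text{ is $\tau$-superlinear on } \left[c, \ c + \frac{g(1) - g(c)}{\tau}\right]. \end{equation}
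This interval can be much longer than $[c,1]$.

\begin{lemma}\label{convex} Let $g$ be $\tau$-superlinear on $[c,c + L]$, where $\tau \in (0,1]$, and let $b \leq b' \leq b + L$. If $\check{\phi}$ is the convex minorant of $\phi_{c}$ on $[b,b']$, then
\begin{displaymath} F(c + b',b) - F(c + b,b) \geq \int_{b}^{b'} \psi_{\tau}(\check{\phi}'(s)) \, ds. \end{displaymath}
\end{lemma}

\begin{proof} Subdivide $[b,b']$ by the slopes $\lambda_{j} = 2j/N$, with $s_{0} = b$ and $s_{N} = b'$. By (P1) and (P3),
\begin{align*} F(c + s_{j + 1},b) - F(c + s_{j},b) & \geq F(c + s_{j + 1},s_{j}) - F(c + s_{j},s_{j})\\ & \geq \psi_{\tau}(\lambda_{j})(s_{j + 1} - s_{j}). \end{align*}
Sum over $j$ and let $N \to \infty$.
\end{proof}

Define
\begin{displaymath} m(c) := \inf_{s \geq 0} \, [\phi_{c}(s) - \gamma s]. \end{displaymath}
This function is non-decreasing, and $m(0) = 0$. The next lemma handles the scales at which $g$ grows slowly.

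\begin{lemma}\label{slow} If $\tau_{0} \leq \tau \leq 1$ and $c$ minimises $g(s) - \tau s$ on $[0,1]$, then $m(c) \geq \sigma g(c)/\tau$.
\end{lemma}

\begin{proof} Suppose that $g$ is $\lambda$-superlinear on $[a,a + \ell]$, where $0 < \lambda \leq \tau$. Fix $b$, and put $V = \phi_{a}(b) - \gamma b - m(a)$. The convex minorant $\check{\phi}$ of $\phi_{a}$ on $[b,b + \ell]$ lies above the line $\gamma s + m(a)$, so $\int (\gamma - \check{\phi}')_{+} \leq V$. Since $\psi_{\lambda}$ is non-decreasing and $1$-Lipschitz, Lemma \ref{convex} gives $\phi_{a + \ell}(b) \geq \phi_{a}(b) + \psi_{\lambda}(\gamma)\ell - V$. Hence
\begin{displaymath} m(a + \ell) - m(a) \geq \psi_{\lambda}(\gamma)\ell \geq \sigma\lambda\ell/\tau, \end{displaymath}
where we used $\min\{\gamma,(\gamma + \tau)/2,1\} \geq \sigma$. Apply this to the subdivision of $[0,c]$ by the slopes $j\tau/N$, and let $N \to \infty$.
\end{proof}

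Next we consider the branching inside the fibres of the projection. Let
\begin{displaymath} Q(b) := F(b + 1,b) - p(b + 1), \end{displaymath}
and let $\calB$ be the closure of the set of those $b \geq 0$ for which $F(b + 1,b + s) > F(b + 1,b)$ for all $s > 0$. By (P2), and by two applications of (P1), we have
\begin{align} \label{Qbig} Q(b) & \geq \kappa b - 1,\\
\label{Qinc} Q(b') - Q(b) & \leq F(a,b') - F(a,b), \qquad b \leq b', \ a \leq b' + 1. \end{align}
Taking $a = b + 1$ in \eqref{Qinc}, we see that $Q$ is non-increasing on every interval whose interior avoids $\calB$. At the points of $\calB$, a Kaufman-type estimate is available.

\begin{lemma}\label{kaufman} If $b \in \calB$ and $0 \leq c \leq c'$, then
\begin{displaymath} F(c' + b,b) - F(c + b,b) \geq g(c') - g(c). \end{displaymath}
\end{lemma}

\begin{proof} We may assume that $c' \leq 1$ and, by continuity, that $F(b + 1,b + s) > F(b + 1,b)$ for all $s > 0$. By subdivision, it suffices to prove the lower bound $\tau(c' - c)$ when $g$ is $\tau$-superlinear on $[c,c']$ and $\tau > 0$. Let $b'$ minimise $\phi_{c}(s) - \tau s$ on $[b,b + c' - c]$. The convex minorant of $\phi_{c}$ on $[b,b']$ has slopes at most $\tau$, so Lemma \ref{convex} gives $F(c + b',b) \geq F(c + b',b')$. Since $c + b' \leq b + 1$, it follows from (P1) that $F(b + 1,b') = F(b + 1,b)$. Thus $b' = b$. This means that $\phi_{c}$ is $\tau$-superlinear on $[b,b + c' - c]$, and (P3) finishes the proof.
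\end{proof}

The following lemma is the main step. It uses the smallness of the projections at scales far beyond the one at which the directions were chosen.

\begin{lemma}\label{key} Let $c \in [0,1]$, $L > 0$ and $\tau_{0} < \tau \leq 1$. If $g$ is $\tau$-superlinear on $[c,c + L]$, then
\begin{displaymath} \sigma \geq m(c) + g(1) - g(c) + (1 - \sigma)\kappa L. \end{displaymath}
\end{lemma}

\begin{proof} Abbreviate $\phi = \phi_{c}$ and $m = m(c)$. Fix $\tau' \in (\tau_{0},\min\{\tau,\gamma\})$, and put $\kappa' := (\gamma - \tau')/2 \in (0,\kappa)$. Define
\begin{displaymath} W(s) := \phi(s) - Q(s), \qquad \Xi(s) := \phi(s) - 2Q(s) - \tau's. \end{displaymath}
By \eqref{Qinc},
\begin{equation}\label{Winc} W(s') - W(s) \geq F(c + s',s) - F(c + s,s), \qquad s \leq s'. \end{equation}

By \eqref{Qbig}, the set $\calB$ is unbounded, and $Q(s) - \kappa's$ attains its minimum at some $b_{0}$. Then $b_{0} \in \calB$ by \eqref{Qinc}. Also $Q(b_{0}) \leq \kappa'b_{0}$, so $\Xi(b_{0}) \geq m$. On the other hand, $W(s) \leq p(s + 1) \leq \sigma(s + 1)$, so $\Xi(s) \leq (\tau_{0} - \tau')s + 2 \to -\infty$. We may therefore choose $b \in \calB$ which maximises $\Xi$ on $\calB$, and then $\Xi(b) \geq m$. Let $b'$ be the last point of $\calB$ in $[b,b + L]$, and let $b''$ be the first point of $\calB$ in $[b + L,\infty)$. We claim that
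\begin{equation}\label{saturated} W(b') \geq W(b) + (b' - b). \end{equation}

Let $b_{1}$ minimise $\phi(s) - (2 - \tau)s$ on $[b,b']$. Then $\phi$ is $(2 - \tau)$-superlinear on $[b_{1},b']$, so (P3) and \eqref{Winc} give
\begin{equation}\label{full} W(s) \geq W(b_{1}) + (s - b_{1}), \qquad s \in [b_{1},b']. \end{equation}
It remains to show that $b_{1} = b$. Lemma \ref{kaufman} implies that $\phi$ is $\tau$-superlinear on $[b,b + L]$. So the convex minorant of $\phi$ on $[b,b_{1}]$ has slopes in $[\tau,2 - \tau]$, and Lemma \ref{convex} and \eqref{Winc} yield
\begin{displaymath} 2[W(b_{1}) - W(b)] \geq \phi(b_{1}) - \phi(b) + \tau(b_{1} - b). \end{displaymath}
In other words, $\Xi(b_{1}) \geq \Xi(b) + (\tau - \tau')(b_{1} - b)$. If $s$ is the first point of $\calB$ in $[b_{1},b']$, then $Q(s) \leq Q(b_{1})$, and hence $\Xi(s) \geq \Xi(b_{1})$ by \eqref{full}. The maximality of $\Xi(b)$ now forces $b_{1} = b$. This proves \eqref{saturated}.

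Write $x := b' - b$ and $V := \phi(b) - \gamma b - m \geq 0$. There are no points of $\calB$ strictly between $b'$ and $b''$, so \eqref{Qinc} gives $Q(b'') \leq Q(b') \leq Q(b) + x$. Thus
\begin{displaymath} 0 \geq \Xi(b'') - \Xi(b) \geq (\gamma - \tau')(b'' - b) - V - 2x, \end{displaymath}
and so $x + V/2 \geq \kappa'L$. Moreover,
\begin{displaymath} W(b) = \tfrac{1}{2}[\phi(b) + \Xi(b) + \tau'b] \geq \sigma b + m + V/2. \end{displaymath}
Finally, we apply Lemma \ref{kaufman} at $b'$ and use \eqref{saturated}:
\begin{align*} \sigma(b + x + 1) \geq p(b' + 1) & = F(b' + 1,b') - Q(b')\\
& \geq W(b') + g(1) - g(c)\\
& \geq \sigma b + m + V/2 + x + g(1) - g(c). \end{align*}
Since $(1 - \sigma)x + V/2 \geq (1 - \sigma)\kappa'L$, the lemma follows by letting $\tau' \searrow \tau_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}] Apply Proposition \ref{reduction} with $\gamma$ slightly decreased and $\sigma$ slightly increased. By continuity of the claimed bound, it then suffices to show that every $(\gamma,\sigma)$-profile satisfies $g(1) \leq \tau_{0}/(1 - \kappa)$. We may assume that $g(1) > \tau_{0}$. Fix $\tau \in (\tau_{0},g(1))$, and let $c$ minimise $g(s) - \tau s$ on $[0,1]$. By \eqref{extend}, Lemma \ref{key} applies with $L = (g(1) - g(c))/\tau > 0$. Together with Lemma \ref{slow}, it gives
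\begin{displaymath} \sigma\tau \geq \sigma g(c) + [\tau + (1 - \sigma)\kappa][g(1) - g(c)] \geq \sigma(1 - \kappa)g(1), \end{displaymath}
because $\tau_{0} + (1 - \sigma)\kappa = \sigma(1 - \kappa)$. Let $\tau \searrow \tau_{0}$.
\end{proof}

\section{Proof of Theorem \ref{exact}}\label{s:exact}

The lower bound in Theorem \ref{exact} is part of Theorem \ref{lower}. By Proposition \ref{reduction}, the upper bound follows from the next statement, applied with $\rho = \min\{\gamma,2 - \gamma\}/3$. Its proof uses the inequality $F(0,a) \leq \sigma a$, which has played no part so far.

\begin{proposition}\label{small} For each $\rho \in (0,\tfrac{1}{2}]$ there is $\ve_{0} > 0$ with the following property. If $2\rho \leq \gamma \leq 2 - 2\rho$ and $\tau_{0} < \ve \leq \ve_{0}$, then every $(\gamma,\sigma)$-profile satisfies $g(1) \leq \ve$.
\end{proposition}

\subsection{A monotone quantity} Fix a profile, and define
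\begin{displaymath} V_{c}(s) := \phi_{c}(s) - \gamma s - m(c), \qquad \Psi_{c}(s) := 2p(c + s) - \phi_{c}(s) - m(c), \end{displaymath}
and $\Delta(c) := \sigma c - m(c)$. Then $V_{c} \geq 0$ and $\Psi_{c}(0) \geq 0$, and (P2) gives
\begin{equation}\label{budget} \Psi_{c}(s) + V_{c}(s) \leq \tau_{0}s + 2\Delta(c). \end{equation}
Call $c$ \emph{active} if $g$ is $\tau$-superlinear on $[c,c + L]$ for some $\tau,L > 0$. In this case, Lemma \ref{convex} and (P1) show that
\begin{equation}\label{cost} \Psi_{c}(b') - \Psi_{c}(b) \geq \int_{b}^{b'} \min\{\check{\phi}',\tau,2 - \check{\phi}'\} \, ds \geq 0, \qquad b \leq b' \leq b + L. \end{equation}
So $\Psi_{c}$ is non-decreasing if $c$ is active, or a limit of active points. The next lemma says that $\Psi_{c}$ grows at the full rate $\tau$ wherever $V_{c}$ is nearly periodic.

\begin{lemma}\label{window} Let $0 < \tau \leq \rho$, $0 < \zeta \leq \rho/4$ and $\ell > 0$. Assume that $g$ is $\tau$-superlinear on $[c,c + L]$, where $L \geq (1 + 4\zeta/\rho)\ell$. Let $J \subset [0,\infty)$ be a compact interval such that
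\begin{displaymath} |V_{c}(s + \ell) - V_{c}(s)| \leq \zeta\ell \quad \text{whenever } s,s + \ell \in J. \end{displaymath}
Then $\Psi_{c}$ increases on $J$ by at least $\tau(|J| - 4\ell)$.
\end{lemma}

\begin{proof} Call $s \in J$ \emph{good} if $V_{c}(s') \geq V_{c}(s) - \rho|s' - s|$ for all $s' \in J$. The good points form a closed set. On an interval with good endpoints, the convex minorant of $\phi_{c}$ has slopes in $[\gamma - \rho,\gamma + \rho] \subset [\tau,2 - \tau]$. If the length of the interval is at most $L$, the integrand in \eqref{cost} therefore equals $\tau$. It remains to find a good point in each closed subinterval of $J$ of length $(1 + 4\zeta/\rho)\ell \leq 2\ell$.

Let $s_{0}$ minimise $V_{c}$ on the concentric interval of length $\ell$. Moving into that interval in steps of length $\ell$, we get
\begin{displaymath} V_{c}(s') \geq V_{c}(s_{0}) - \zeta\ell - \zeta|s' - s_{0}|, \qquad s' \in J. \end{displaymath}
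Let $s$ minimise $V_{c}(s') + \rho|s' - s_{0}|$ over $s' \in J$. Then $s$ is good by the triangle inequality, as in Ekeland's variational principle. Also $(\rho - \zeta)|s - s_{0}| \leq \zeta\ell$, so $|s - s_{0}| \leq 2\zeta\ell/\rho$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{small}} Assume that $g(1) > \ve$. Let $r \leq 1$ be the least number with $g(r) = g(1)$. Replacing the profile by $(F(r\,\cdot,r\,\cdot)/r,\ g(r\,\cdot)/r)$, we may assume that $g(s) < g(1)$ for $s < 1$. Then the active points accumulate at $1$: for $s < 1$ and small $\tau > 0$, a minimiser of $g(s') - \tau s'$ on $[s,1]$ is active. Hence $\Psi_{1}$ is non-decreasing.

Let $c_{0} < 1$ minimise $g(s) - \ve s$ on $[0,1]$, and define
\begin{displaymath} \Lambda := \frac{g(1) - g(c_{0})}{\ve} - (1 - c_{0}) > c_{0} - \frac{g(c_{0})}{\ve} \geq 0. \end{displaymath}
By Lemma \ref{slow}, $\Delta(c_{0}) \leq \Lambda$. Steps 1 and 2 show that the growth of $g$ after $c_{0}$ includes a very steep part, and Step 3 rules this out.

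\subsubsection*{Step 1} \emph{We have $1 - c_{0} \leq 32\Lambda/\rho$.} Put $\ell = (1 - c_{0})/2$ and $\zeta = \rho/4$, and take $\ve_{0} \leq \rho/32$. If the claim fails, then $2\Lambda + 4\ve\ell < \zeta\ell$. In particular $V_{c_{0}}(0) < \zeta\ell$. Whenever $V_{c_{0}} \leq \zeta\ell$ on $[0,S]$, Lemma \ref{window} with $\tau = \ve$ and \eqref{budget} give
\begin{displaymath} V_{c_{0}}(S) \leq \tau_{0}S + 2\Lambda - \ve(S - 4\ell) < \zeta\ell - (\ve - \tau_{0})S. \end{displaymath}
By continuity this holds for all $S$, which contradicts $V_{c_{0}} \geq 0$.

Set $H := 66/\rho$ and $\eta := 1/(12H)$. Since $m$ is non-decreasing, we now know that
\begin{equation}\label{budget2} 1 - c_{0} \leq H\Lambda/2 \quad \text{and} \quad \Delta(c) \leq H\Lambda/2, \qquad c \in [c_{0},1]. \end{equation}
Let $c_{1} \geq c_{0}$ minimise $g(s) - (1 + 6\eta)\ve s$ on $[0,1]$.

\subsubsection*{Step 2} \emph{Given $\omega > 0$, we have $y := 1 - c_{1} \leq \omega\Lambda$, provided $\ve_{0}$ is small in terms of $\rho$ and $\omega$.} Suppose that $y > \omega\Lambda$. By \eqref{extend}, $g$ is $\tau$-superlinear on $[c_{1},c_{1} + L]$, where $\tau = (1 + 5\eta)\ve$ and $L = y(1 + 6\eta)/(1 + 5\eta)$. Fix $\zeta = \zeta(\rho) \in (0,\rho/4]$ so that $L \geq (1 + 4\zeta/\rho)y$, and let $n = n(\rho,\omega)$ be a large integer.

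Put $S := H\Lambda/(\eta\ve)$. By \eqref{budget} and \eqref{budget2}, the functions $\Psi_{c_{1}}$, $\Psi_{1}$ and $V_{c_{1}}$ map $[0,S]$ into $[0,(1 + \eta)\ve S]$. Also $S/(ny) \geq 2/(\eta\ve n)$. So, for small $\ve$, there is an interval $J \subset [0,S]$ of length $ny$ on which
\begin{equation}\label{quiet} \Psi_{c_{1}} + \eta\Psi_{1} \text{ increases by at most } (1 + 4\eta)\ve ny. \end{equation}
For $s,s + y \in J$, write
\begin{displaymath} D(s) := \phi_{c_{1}}(s + y) - \phi_{c_{1}}(s), \qquad w(s) := F(1 + s,s + y) - F(1 + s,s). \end{displaymath}
The function $w(s)$ differs from $\Psi_{1}(s) - \Psi_{c_{1}}(s + y)$ by a constant. Moreover, $D(s) - w(s) = F(1 + s,s) - F(c_{1} + s,s)$. Bounding this from below by Lemma \ref{convex}, and from above by (P1), we get
\begin{align*} \tfrac{1}{2}D(s) \leq D(s) - w(s) & \leq p(1 + s) - p(c_{1} + s)\\ & = \tfrac{1}{2}[D(s) + \Psi_{c_{1}}(s + y) - \Psi_{c_{1}}(s)]. \end{align*}
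It follows from \eqref{quiet} that $w$, and then also $D$, has oscillation $O(\ve ny/\eta)$.

Now $D(s) - \gamma y = V_{c_{1}}(s + y) - V_{c_{1}}(s)$. The average of this quantity over the $n$ points $\min J + iy$, $0 \leq i < n$, has absolute value at most $2\ve S/n \leq 2Hy/(\eta\omega n)$. Choosing first $n$ large and then $\ve_{0}$ small, we obtain $|V_{c_{1}}(s + y) - V_{c_{1}}(s)| \leq \zeta y$ whenever $s,s + y \in J$. By Lemma \ref{window}, $\Psi_{c_{1}}$ increases on $J$ by at least $(1 + 5\eta)\ve(n - 4)y$. For large $n$, this contradicts \eqref{quiet}.

\subsubsection*{Step 3} Fix an integer $k > 960H/\rho$. Choose $\ve_{0} \leq 2^{-k}\rho$ so small that Step 2 holds with $\omega = 2^{-k - 2}$. Let $c \geq c_{1}$ minimise $g(s) - 2^{k}\ve s$ on $[0,1]$. By the choice of $c_{1}$ and $c$,
\begin{align*} g(1) - g(c) & \geq \ve\Lambda + \ve(1 - c_{0}) - (1 + 6\eta)\ve(c_{1} - c_{0}) - 2^{k}\ve(c - c_{1})\\
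& \geq \ve\Lambda - 3\eta H\ve\Lambda - \ve\Lambda/4 = \ve\Lambda/2. \end{align*}
So, by \eqref{extend},
\begin{equation}\label{steep} g \text{ is $\tau$-superlinear on } [c,c + \ve\Lambda/(2\tau)] \text{ for all } 0 < \tau \leq 2^{k}\ve. \end{equation}

Consider the mutual information
\begin{displaymath} I(s) := F(0,s) + F(c + s,0) - F(c + s,s). \end{displaymath}
It is non-decreasing by (P1), and $0 \leq I(s) \leq \ve s + H\Lambda/2$ by (P2) and \eqref{budget2}. We have the identity
\begin{equation}\label{identity} V_{c}(s) = [2F(0,s) - \gamma s] + \Psi_{c}(s) - 2I(s). \end{equation}
The term in brackets has absolute value at most $\ve s$, since
\begin{displaymath} \kappa s \leq F(s,s) - F(s,0) \leq F(0,s) \leq \sigma s. \end{displaymath}

The non-decreasing function $\Psi_{c} + 2I$ maps $[0,\Lambda/\ve]$ into $[0,3H\Lambda]$. Hence, for some $r \in \{2^{-1}\Lambda,\ldots,2^{-k}\Lambda\}$, it increases by at most $3H\Lambda/k$ on $[r/\ve,2r/\ve]$. Put $\zeta = \rho/4$ and $\ell = 5r/\zeta$. The interval $[r/\ve,2r/\ve]$ contains at least $\rho/(320\ve)$ non-overlapping intervals of length $8\ell$. On one of them, say $J$, the increase of $\Psi_{c} + 2I$ is at most
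\begin{displaymath} \frac{960H}{\rho k} \cdot \ve\Lambda < \ve\Lambda \leq r. \end{displaymath}
By \eqref{identity}, the oscillation of $V_{c}$ on $J$ is then at most $4r + r = \zeta\ell$. Take $\tau := \ve\Lambda/(4\ell) \leq 2^{k}\ve \leq \rho$. By \eqref{steep}, Lemma \ref{window} applies with $L = 2\ell$. It shows that $\Psi_{c}$ increases on $J$ by at least $4\tau\ell = \ve\Lambda$. This contradiction proves Proposition \ref{small}. \qed

\section{The examples in Theorem \ref{lower}}

For a set $A$ of non-negative integers, let
\begin{displaymath} X(A) := \Big\{\sum_{j \in A} x_{j}2^{-j} : x_{j} \in \{0,1\}\Big\}. \end{displaymath}
By the mass distribution principle, $\dim X(A)$ is at least the lower density of $A$. Likewise, $\dim (X(A) \times X(B))$ is at least the sum of the lower densities of $A$ and $B$. Projections are estimated with the following lemma.

\begin{lemma}\label{digits} Let $\theta = \sum_{j \in C} \omega_{j}2^{-j} + O(2^{-n})$, where $\omega_{j} \in \{-1,0,1\}$. Assume that $(A \cup (B + C)) \cap [0,n] \subset D \subset [0,n]$, where $D$ is a union of $r$ intervals of integers. Then
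\begin{displaymath} N(X(A) + \theta X(B),2^{-n}) \leq 2^{|D|}n^{O(r + 1)}. \end{displaymath}
\end{lemma}

\begin{proof} Expanding the product, each point of the set lies within $O(n2^{-n})$ of a sum $\sum_{j \in D} k_{j}2^{-j}$ with integers $|k_{j}| \leq n + 2$. The part of this sum over an interval of $l$ integers takes $O(n2^{l})$ values.
\end{proof}

Both bounds in Theorem \ref{lower} come from one scheme.

\begin{construction}[The set $K$]\label{scheme} Let $R$ be a large integer, and put
\begin{displaymath} h_{k} = R^{4k}, \qquad n_{k} = Rh_{k}, \qquad n_{k}' = R^{2}h_{k}, \qquad N_{k} = R^{3}h_{k}. \end{displaymath}
Let $U_{k}(\alpha) := \{j \geq 0 : j \bmod h_{k} < \alpha h_{k}\}$. Note that $U_{k}(\alpha) + U_{k}(\beta) \subset U_{k}(\alpha + \beta)$, and that $U_{k}(2/R)$ contains all integers in $[0,N_{k - 1}]$. We shall specify the following data.
\begin{itemize}
\item[(i)] Periodic step functions $a,b \colon [0,\infty) \to [0,\sigma]$, independent of $R$, with $a + b = \gamma$ near the origin and $\int_{0}^{r} (a + b) \geq \gamma r$ for all $r$.
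\item[(ii)] Sets of integers $C_{k} \subset [n_{k}',N_{k}]$, slopes $\theta_{k} \in X(C_{1} \cup \ldots \cup C_{k - 1})$, and a compact set $E \subset X(\bigcup_{k} C_{k})$.
\end{itemize}
Let $A_{k}$ consist of the integers $j \in [n_{k},n_{k + 1})$ with $j \in U_{k}(a(j/N_{k}))$, and define $B_{k}$ in the same way with $b$. Set
\begin{displaymath} K := \sum_{k \geq 1} K_{k}, \qquad K_{k} := \{(x - \theta_{k}y,y) : x \in X(A_{k}), \ y \in X(B_{k})\}. \end{displaymath}

By (i), the sets $A_{k}$ and $B_{k}$, $k \geq 1$, have altogether at least $\gamma n - O(n/R)$ elements in $[0,n]$, for large $n$. The points of $K_{k}$ are $2^{-n_{k + 1}}$-separated, and $\sum_{i > k} K_{i}$ has diameter $O(2^{-n_{k + 1}})$. So, if $n_{k} \leq n < n_{k + 1}$, the position of a point of $K$ to within $2^{-n}$ determines its digits in $[0,n]$ up to $O(1)^{k}$ possibilities. The mass distribution principle gives $\dim K \geq \gamma - O(1/R)$.

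Now let $\theta \in E$ and $n_{k}' \leq n < n_{k + 1}'$. Let $\theta^{(k)}$ be the part of the expansion of $\theta$ coming from $C_{1} \cup \ldots \cup C_{k}$, so that $\theta = \theta^{(k)} + O(2^{-n})$. We have
\begin{displaymath} \pi_{\theta}(K) = \sum_{i \geq 1} [X(A_{i}) + (\theta - \theta_{i})X(B_{i})]. \end{displaymath}
The terms $i < k$ contribute at most $2^{2n/R}$ points, and the terms $i > k + 1$ have total diameter $O(2^{-n})$. For $i = k + 1$, the digits of $\theta^{(k)} - \theta_{k + 1}$ lie in $[0,N_{k}]$. Hence Lemma \ref{digits} applies with $D = U_{k + 1}(\sigma + 2/R) \cap [n_{k + 1},n]$, and this term has covering number at most $2^{\sigma(n - n_{k + 1})_{+} + O(n/R)}$. For the term $i = k$, we shall check the following condition.
\begin{itemize}
\item[$(\ast)$] If $C$ is the set of positions where the digits of $\theta^{(k)}$ and $\theta_{k}$ differ, then $A_{k} \cup (B_{k} + C)$ lies in a set $D_{k}$ such that $D_{k} \cap [0,n]$ is a union of $O_{R}(1)$ intervals, and $|D_{k} \cap [0,r]| \leq \sigma r + O(n/R)$ for $r \leq n$.
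\end{itemize}
Given $(\ast)$, Lemma \ref{digits} with $D = D_{k} \cap [0,\min\{n,n_{k + 1} + N_{k}\}]$ bounds the covering number of the term $i = k$ by $2^{\sigma\min\{n,n_{k + 1}\} + O(n/R)}$. Multiplying these estimates, we get $\dimB \pi_{\theta}(K) \leq \sigma + O(1/R)$ for all $\theta \in E$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{lower}] The claimed bound is continuous in $(\gamma,\sigma)$. So the errors $O(1/R)$ can be absorbed by running the construction with a slightly larger $\gamma$ and a slightly smaller $\sigma$.

\emph{The first bound.} Take $a \equiv \sigma$, $b \equiv \kappa$ and $\theta_{k} = 0$. Let
\begin{displaymath} C_{k} := U_{k}(\tau_{0}) \cap [n_{k}',N_{k}], \qquad E := X\Big(\bigcup_{k} C_{k}\Big). \end{displaymath}
For large $R$ we have $C_{1} \cup \ldots \cup C_{k} \subset U_{k}(\tau_{0})$. Since $\kappa + \tau_{0} = \sigma$, condition $(\ast)$ holds with $D_{k} = U_{k}(\sigma)$. Every open set meeting $E$ contains translates of $X(C_{k})$ lying in $E$, for all large $k$. As $|C_{k}| \geq (\tau_{0} - O(1/R))N_{k}$, it follows that $\dimp E \geq \tau_{0} - O(1/R)$.

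\emph{The second bound.} Let $u := \sigma(1 - \sigma)/\tau_{0}^{2}$. We may assume that $u < 1$. Put $\ell := u + \kappa/\tau_{0}$ and $M := \ell + 1$, and define $M$-periodic functions by
\begin{displaymath} (a,b) := \begin{cases} (\kappa,\sigma) & \text{on } [0,u),\\ (\sigma,\sigma) & \text{on } [u,\ell),\\ (\sigma,0) & \text{on } [\ell,M). \end{cases} \end{displaymath}
The integrals of $a + b - \gamma$ over these three intervals are $0$, $\kappa$ and $-\kappa$, so (i) holds. Assume that $R \geq 1/u$, and let $C_{k}$ consist of all integers in $[uN_{k},N_{k}]$. Define
\begin{displaymath} E_{0} := \{0\}, \qquad E_{k} := E_{k - 1} \cup (\theta_{k} + X(C_{k})), \end{displaymath}
where $\theta_{k} \in E_{k - 1}$ is selected so that every point of $\bigcup_{k} E_{k}$ is used infinitely often. Let $E$ be the closure of $\bigcup_{k} E_{k}$. Then $\theta^{(k)} \in E_{k}$ for all $\theta \in E$. Every open set meeting $E$ contains $\theta_{k} + X(C_{k})$ for infinitely many $k$, so $\dimp E \geq 1 - u$.

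It remains to check $(\ast)$. If $\theta^{(k)} \in E_{k - 1}$, then $C \subset [0,N_{k - 1}]$, and we take $D_{k} = U_{k}(\sigma + 2/R)$. Otherwise $C \subset C_{k}$, and
\begin{displaymath} B_{k} + C \subset N_{k}([u,M) + M\Z). \end{displaymath}
In this case, let $D_{k}$ be the union of $U_{k}(\kappa)$ and the non-negative integers in the set on the right. Then $D_{k}$ also contains $A_{k}$. In units of $N_{k}$, each period of $D_{k}$ starts with an interval of length $u$ and density $\kappa$, and has density one after that. From $M = u + \sigma/\tau_{0}$ and the choice of $u$ we get $(1 - \sigma)M = (1 - \kappa)u$. Thus the mean density over a period is $\sigma$. Since the sparse part comes first, $(\ast)$ follows.
\end{proof}

\section{The example in Theorem \ref{hausdorff}}

In Construction \ref{scheme}, the digits of the slopes have long gaps, during which $K$ switches from one period to the next. These gaps make the Hausdorff dimension of $E$ small. To avoid them, we now impose many periodic conditions at once and replace them one at a time.

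\begin{proof}[Proof of Theorem \ref{hausdorff}] Choose an integer $d \geq 1$ with $\gamma^{(d + 4)/d} > t$. Then choose a small rational $\beta > 0$, and a rational $\alpha$ slightly less than $\gamma^{1/d}$, so that $\tau := \alpha - \beta$ is positive and
\begin{equation}\label{choice} \alpha^{d} < \gamma < \alpha^{d} + \beta^{d + 1}, \qquad \tau^{d + 4} > t. \end{equation}
Let $R$ be a large integer with $\alpha R,\beta R \in \Z$. For $\lambda \in \{\alpha,\beta,\tau\}$, let
\begin{displaymath} W_{i}(\lambda) := \{j \geq 0 : j \bmod R^{i} < \lambda R^{i}\}. \end{displaymath}
This set is defined by a condition on one base-$R$ digit of $j$, and $W_{i}(\beta) + W_{i}(\tau) \subset W_{i}(\alpha)$. Write $k(j) := \lfloor \log_{R} j \rfloor$, and define three sets of integers $j \geq R^{d + 2}$ by
\begin{align*} A & := \{j : j \in W_{i}(\alpha) \text{ for } k(j) - d - 1 \leq i \leq k(j) - 2\},\\
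B & := \{j : j \in W_{i}(\beta) \text{ for } k(j) - d - 1 \leq i \leq k(j) - 1\},\\
C & := \{j : j \in W_{i}(\tau) \text{ for all } i \geq k(j) - d - 1\}. \end{align*}
Put $K := X(A) \times X(B)$ and $E := X(C)$.

Let $n$ be large and $k := k(n)$. Counting in blocks of length $R^{k(j) - 1}$, we find
\begin{displaymath} |A \cap [0,n]| = \alpha^{d}n + O(n/R), \qquad |B \cap [0,n]| = \beta^{d + 1}n + O(n/R). \end{displaymath}
So $\dim K > \gamma$ for large $R$, by \eqref{choice}.

An integer $j \in [R^{k - 1},n]$ belongs to $C$ as soon as $j \in W_{i}(\tau)$ for $k - d - 2 \leq i \leq k + 1$, because the conditions with $i \geq k + 2$ are automatic. Thus we only require $d + 4$ given digits to be less than $\tau R$. In every initial segment of the non-negative integers, a proportion at least $\tau^{d + 4}$ has this property, as one sees by induction on the number of digits. Therefore $\dim E \geq \tau^{d + 4} - 1/R > t$ for large $R$.

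Finally, let $b \in B$ and $c \in C$, with $b \geq R^{k - 1}$ and $a := b + c \leq n$. Then $k(b) \in \{k(a) - 1,k(a)\}$ and $k(c) \leq k(a)$. For $k(a) - d - 1 \leq i \leq k(a) - 2$, it follows that $b \in W_{i}(\beta)$ and $c \in W_{i}(\tau)$. Hence $a \in A$. The set $D := A \cap [R^{k - 1},n]$ is a union of $O(R^{d + 4})$ intervals. We fix the digits of both coordinates at the positions below $R^{k - 1} \leq n/R$, and apply Lemma \ref{digits} to the rest. This gives
\begin{displaymath} N(\pi_{\theta}(K),2^{-n}) \leq 2^{\alpha^{d}n + O(n/R)}, \qquad \theta \in E. \end{displaymath}
So $\dimp \pi_{\theta}(K) < \gamma$ for all $\theta \in E$, if $R$ is large. To finish, replace $K$ by a compact subset of positive and finite $\gamma$-dimensional Hausdorff measure, see \cite[Chapter 8]{Ma}.
\end{proof}

\section{Open questions}

\begin{question} What is $T(\gamma,\sigma)$ for $\sigma > \sigma_{0}$? When $\gamma$ is small, is it equal to $2\sigma - \gamma$ in the whole range $\gamma/2 \leq \sigma < \gamma$?
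\end{question}

\begin{question} For fixed $\gamma$ and $\sigma$, how large can the Hausdorff dimension of $\{e : \dimp K_{e} \leq \sigma\}$ be? The first example in the proof of Theorem \ref{lower} shows that it can be positive whenever $\sigma > \gamma/2$, since $\bigcup_{k} C_{k}$ has positive lower density. For $\gamma \leq 1$, Theorem \ref{hausdorff} shows that the bound $2\sigma - \gamma$ from \eqref{renwang} is approached as $\sigma \nearrow \gamma$. Is it ever sharp for $\gamma/2 < \sigma < \min\{\gamma,1\}$?
\end{question}

\end{document}
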